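\documentclass[a4paper, 11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\SL}{\mathrm{SL}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\newcommand{\eps}{\varepsilon}
\def\BC{\mathbb{C}}
\def\BZ{\mathbb{Z}}
\def\BH{\mathbb{H}}
\def\BE{\mathbb{E}}
\def\CF{\mathcal{F}}
\def\CE{\mathcal{E}}
\def\CD{\mathcal{D}}

\begin{document}

\title{Sharp bounds on the individual coefficients of modular polynomials for the elliptic $j$-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.}
For every $N\geq1$ we give an explicit upper bound for each coefficient of the modular polynomial $\Phi_N$, depending on the position of the coefficient. We prove that almost all coefficients attain this bound up to a power-saving error, and deduce an asymptotic formula for the total size of $\Phi_N$. Under the Ramanujan conjecture for Maass forms, the exponent of the error term in the upper bound is optimal.

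{\flushleft
\textbf{Keywords:} Modular polynomials, elliptic curves, Hecke operators.\\
\textbf{Mathematics Subject Classification:} 11G05, 11F32, 11F72.}

\section{Introduction}

The \emph{height} $h(P)$ of a non-zero complex polynomial $P$ is the logarithm of the largest absolute value of its coefficients. We study the classical modular polynomial
\[
\Phi_N(X,Y)=\sum_{0\leq k,l\leq\psi}a_{k,l}X^kY^l\in\BZ[X,Y],\qquad \psi=\psi(N)=N\prod_{p|N}\Big(1+\frac1p\Big),
\]
whose zeros are the pairs of $j$-invariants of elliptic curves related by a cyclic isogeny of degree $N$, see \cite[Chapter 5]{Lang}. Algorithms which compute $\Phi_N$ rely on a priori bounds for the $a_{k,l}$. Put
\[
\lambda_N=\sum_{p^n\|N}\frac{p^n-1}{p^{n-1}(p^2-1)}\log p.
\]

A theorem of Cohen \cite{Coh} can be stated as $h(\Phi_N)=6\psi[\log N-2\lambda_N+O(1)]$. Br\"oker and Sutherland \cite{BrSu} made the upper bound explicit for prime $N$. For all $N\geq2$, Breuer and Pazuki \cite{BP} proved
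\begin{equation}\label{eq:BP}
h(\Phi_N)\leq6\psi\big[\log N-2\lambda_N+\log\log N+4.436\big].
\end{equation}
Breuer, Gij\'on G\'omez and Pazuki \cite{BGP} lowered $4.436$ to $4.238$, and showed that $\log\log N+4.436$ may also be replaced by $9.5387$. Zhang \cite{Zha} reduced this last constant to $7.6928$.

These results describe only the largest coefficient. Breuer \cite{Bre} gives $p$-adic bounds which depend on $(k,l)$, and notes that bounds for the individual absolute values would be useful in computations. Our aim is to replace (\ref{eq:BP}) by such a bound, and to prove that it gives the true size of almost every coefficient.

The coefficients with $k=\psi$ or $l=\psi$ are $0$ or $\pm1$. For $0\leq k,l<\psi$ we always write
\[
x=k/\psi,\qquad x'=l/\psi.
\]
Let $\Delta=q\prod_{n\geq1}(1-q^n)^{24}$, let $\gamma_0$ be Euler's constant, and let
\[
c=12\Big(\gamma_0-\log2-\frac{\zeta'(2)}{\zeta(2)}\Big)-6=-0.5516\ldots
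\]
Define a concave function on $[0,1)$ by
\[
F(x)=\frac{c}{12}+\frac16\inf_{y>\sqrt3/2}\Big[-\log\big(|\Delta(\tfrac12+iy)|y^6\big)-x\log|j(\tfrac12+iy)|\Big],
\]
and put
\[
B_N(k,l)=6\psi\big[\log N-2\lambda_N+F(x)+F(x')\big].
\]
Finally, fix $\theta\in[0,7/64]$ such that the normalized Hecke eigenvalues of all Hecke--Maass cusp forms for $\SL_2(\BZ)$ satisfy $|\alpha_f(p)|\leq p^\theta+p^{-\theta}$. By Kim and Sarnak \cite{KS} one may take $\theta=7/64$, and the Ramanujan conjecture is the case $\theta=0$. With $d(N)$ the number of divisors of $N$, let
\[
\rho_N=\min\big(1,\ d(N)N^{1/2+\theta}/\psi\big).
\]

\begin{thm}\label{Main1}
Let $N\geq1$. For all $0\leq k,l<\psi$ we have
\begin{equation}\label{eq:main1}
\log|a_{k,l}|\leq6\psi\left[\log N-2\lambda_N+F(x)+F(x')+\frac{\rho_N\big(3+\frac12\log(1/\rho_N)\big)}{\sqrt{(1-x)(1-x')}}\right],
\end{equation}
and $F(x)\leq\log(1-x)+1.03$. Moreover,
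\begin{equation}\label{eq:height}
h(\Phi_N)\leq6\psi\big[\log N-2\lambda_N+2.89\big].
\end{equation}
\end{thm}

No computed modular polynomial is used in the proof. Our main result is that the term $B_N(k,l)$ in (\ref{eq:main1}) is the correct one for almost all $(k,l)$.

\begin{thm}\label{Main2}
For every $0<\eps\leq1/10$ there is $C>0$ such that the following holds for all large $N$. Among the pairs $(k,l)$ with $C/\log N\leq x,x'\leq1-C/\log N$, all but at most $\psi^{7/4+\theta/2+\eps}$ satisfy
\begin{equation}\label{eq:main2}
\big|\log|a_{k,l}|-B_N(k,l)\big|\leq N^{1/2+\theta+\eps}\qquad\text{and}\qquad a_{k,l}\,a_{k,l+1}<0.
\end{equation}
In particular, (\ref{eq:main2}) holds for all but $O_\eps(\psi^2/\log N)$ of the $(\psi+1)^2$ coefficients.
\end{thm}

Unconditionally, the two exponents are $231/128+\eps$ and $39/64+\eps$. We deduce the analogue of Cohen's theorem for the space needed to write down $\Phi_N$.

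\begin{corollary}\label{cor:size}
We have $\displaystyle\sum_{k,l}\log\max(1,|a_{k,l}|)=6\psi^3\big[\log N-2\lambda_N+O(1)\big]$.
\end{corollary}

We know of no earlier lower bound of this order. For the difficulty of the corresponding question for class polynomials, see \cite[Remark 3.6]{HS}.

We now turn to optimality. The next theorem treats the edges of the square $0\leq k,l<\psi$ and the size of the error term.

\begin{thm}\label{Main3}
Let $0<\eps\leq1/10$ and put
\[
\CE_{k,l}=N^{1/2+\theta+\eps}+\frac{N^{1/2+\eps}}{\sqrt{(1-x)(1-x')}}.
\]
\begin{enumerate}[(a)]
\item For large $N$ and all $0\leq k,l<\psi$, we have $\log|a_{k,l}|\leq B_N(k,l)+\CE_{k,l}$.
\item For large $N$ and all $(k,l)$ with $(1-x)(1-x')\geq N^{-1+3\eps}$, there are $k_*,l_*<\psi$ with
\[
|k_*-k|\leq(1-x)\sqrt{\psi\CE_{k,l}},\qquad|l_*-l|\leq(1-x')\sqrt{\psi\CE_{k,l}}
\]
and $\log|a_{k_*,l_*}|\geq B_N(k_*,l_*)-\CE_{k,l}$.
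\item There is $\delta>0$ such that, for infinitely many primes $N$, some $(k,l)$ with $\delta\leq x,x'\leq1-\delta$ satisfies $\log|a_{k,l}|\geq B_N(k,l)+\delta\sqrt N$.
\end{enumerate}
\end{thm}

In the range of (b) we have $\CE_{k,l}=o(\psi)$. This range is essentially the largest possible: if $(1-x)(1-x')\leq N^{-1-\eps}$, then $B_N(k,l)\leq-6\eps\psi\log N+O(\psi)$, whereas a non-zero integer has a non-negative logarithm. By (c), the exponent $1/2$ in (a) cannot be lowered. Remark \ref{rem:open} states what we leave open.

As in \cite{BP}, we start from two identities of Autissier \cite{Aut}. We use them to write $\log|\Phi_N|$ as a main term plus a Hecke translate of a Green function, namely the one which appears in the work of Rohrlich \cite{Roh} and of Gross and Zagier \cite{GZ}. We bound this translate spectrally, as is done for Hecke points in \cite{CU}, after regularizing point masses as in \cite{FRL}. Cauchy's inequality then gives the upper bounds. The lower bounds rest on the fact that, on each circle centred at $0$, the main term has a unique non-degenerate maximum, on the negative axis. It follows that $(-1)^{k+l}a_{k,l}$, suitably normalized, is the restriction to $\BZ^2$ of a slowly varying function. Such a function cannot be very small at many integers close to a point where it is large.

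\section{Preliminary results}

Let $\BH$ be the upper half-plane and $\CF$ the standard fundamental domain for $\SL_2(\BZ)$. We write $y=\Im z$ and $q=e^{2\pi iz}$, and identify $\SL_2(\BZ)\backslash\BH$ with $\BC$ through $X=j(z)$. Let $\mu$ be the hyperbolic measure, normalized to have mass $1$, and let $E_2,E_4,E_6$ be the Eisenstein series with constant term $1$. The invariant functions
\[
U=-\log\big(|\Delta(z)|y^6\big),\qquad\chi=\Big(E_2-\frac3{\pi y}\Big)\frac{E_4}{E_6}
\]
will be viewed as functions of $X$. The function $U$ is continuous on $\BC$, satisfies $U(\overline X)=U(X)$, and is real analytic outside $\{0,1728\}$.

From $\Delta'=2\pi iE_2\Delta$ and $j'=-2\pi i\,jE_6/E_4$ we get, in polar coordinates $X=re^{i\phi}$,
\begin{equation}\label{eq:grad}
r\,\partial_rU=\Re\chi,\qquad\partial_\phi U=-\Im\chi.
\end{equation}
The function $\chi$ is continuous outside $1728$ and tends to $1$ at infinity. It is bounded, because the weight $2$ function $E_2-3/(\pi y)$ vanishes at $z=i$, where $E_6$ has a simple zero. Near $X=0$ we have $\chi\ll|E_4|\ll|X|^{1/3}$. Hence $|\nabla U|\ll\min(|X|^{-2/3},|X|^{-1})$, and so
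\begin{equation}\label{eq:holder}
|U(X')-U(X)|\ll\Big(\frac{|X'-X|}{1+|X|}\Big)^{1/3}\quad\text{if }|X'-X|\leq\frac{1+|X|}2.
\end{equation}
Using $E_4^3=j\Delta$ and $E_6^2=(j-1728)\Delta$, we find that the Euclidean Laplacian in $X$ is
\begin{equation}\label{eq:liouville}
\nabla^2U=6\omega,\qquad\omega=\frac1{y^2|j'(z)|^2}=\frac{e^{U/3}}{4\pi^2|X|^{4/3}|X-1728|}.
\end{equation}
The density of $\mu$ in the $X$-plane is $3\omega/\pi$, so $\nabla^2U=2\pi\mu$.

For $r\geq0$ put
\[
M(r)=U(-r),\qquad\xi(r)=\chi(-r),\qquad w(r)=1+\log\max(1,r).
\]
Our first lemma is an analogue of the monotonicity of the Poincar\'e metric of the twice punctured plane, see \cite{Hem}.

\begin{lemma}\label{lem:angle}
There is $\kappa>0$ such that, for all $r\geq0$ and all real $\alpha$,
\[
U(-re^{i\alpha})\leq M(r)-\frac{\kappa r}{1+r^2}(1-\cos\alpha).
\]
\end{lemma}

\begin{proof}
Consider $V=\partial_\phi U=-\Im\chi$ on the half-plane $\Im X>0$. It is bounded, and tends to $0$ at infinity and at every real point other than $1728$. Differentiating (\ref{eq:liouville}) with respect to $\phi$ gives
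\[
\nabla^2V=2\omega(V-H),\qquad H=\frac{5184\,\Im X}{|X-1728|^2},
\]
and $H$ is positive and harmonic. So $V$ is superharmonic on the set $\{V<0\}$, and $V-H$ is subharmonic and bounded above on the set $\{V>H\}$. By the maximum principle with one exceptional boundary point, both sets are empty. Thus $V$ is non-negative and superharmonic. The equation shows that it is not identically zero, so it is positive.

Outside the disc $|X-i|\leq1/2$, the maximum principle now bounds $V$ from below by a positive multiple of
\[
\log\Big|\frac{X+i}{X-i}\Big|\geq\frac{\Im X}{1+|X|^2}.
\]
On that disc, $V$ has a positive minimum. Hence $V(re^{i\phi})\geq\kappa r\sin\phi/(1+r^2)$ for $0<\phi<\pi$. We integrate from $\phi$ to $\pi$ and use $U(\overline X)=U(X)$.
\end{proof}

The negative axis is parametrized by $-r=j(\frac12+iy)$ with $y\geq\sqrt3/2$. In the next lemma $r$ and $y$ are related in this way.

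\begin{lemma}\label{lem:M}
\begin{enumerate}[(a)]
\item The function $M$ is increasing, and convex in $\log r$. Its derivative with respect to $\log r$ is $\xi$, which is an increasing bijection $[0,\infty)\to[0,1)$.
\item We have
\[
\frac{dM}{dy}\leq2\pi,\qquad\frac{d(r^{1/3})}{dy}\geq28,\qquad M\leq2\pi y-6\log y,\qquad y\leq\frac{1.07}{1-\xi}.
\]
\item We have $w(r)\asymp y\asymp(1-\xi(r))^{-1}$ and $d^2M/d(\log r)^2\ll w(r)^{-2}$.
\item We have $F(x)=\log(1-x)+O(1)$ and $F(x)\leq\log(1-x)+1.03$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{lem:angle}, $\partial_\phi^2U\leq0$ on the negative axis. There, $(r\partial_r)^2U=r^2\nabla^2U-\partial^2_\phi U>0$. The rest follows from (\ref{eq:grad}) and the values of $\chi$ at $0$ and at infinity.

(b) On our line $q=-t$, with $t=e^{-2\pi y}<0.00434$. The non-constant terms of the Eisenstein series alternate in sign and decrease, and $E_4$ does not vanish for $y>\sqrt3/2$. Using the pentagonal number theorem for $\Delta$, we get
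\begin{gather*}
1\leq E_2\leq1+24t,\qquad\max(0,1-240t)\leq E_4\leq1,\\
1+430t\leq E_6\leq1+504t,\qquad t\leq|\Delta|\leq t(1+t)^{24}.
\end{gather*}
This gives the bound for $M$, and $dM/dy=2\pi E_2-6/y\leq2\pi$. Next,
\[
\frac{d(r^{1/3})}{dy}=\frac{2\pi E_6}{3|\Delta|^{1/3}}\geq\frac{2\pi}3\cdot\frac{1+430t}{1.04\,t^{1/3}}\geq\frac{\pi\cdot860^{1/3}}{1.04}>28.
\]
The last inequality of (b) is trivial if $y\leq3/\pi$. Otherwise $\xi\geq(1-\frac3{\pi y})(1-744t)$, so
\[
(1-\xi)y\leq\frac3\pi+744\,e^{-2\pi y}\Big(y-\frac3\pi\Big)\leq\frac3\pi+\frac{744\,e^{-7}}{2\pi}<1.07.
\]

(c) As a function of $y$, $\xi$ is smooth on $[\sqrt3/2,\infty)$ and equals $1-3/(\pi y)+O(e^{-2\pi y})$, and this expansion may be differentiated. Also $d\log r/dy=2\pi E_6/E_4\geq2\pi$, and $\log r\sim2\pi y$ as $y\to\infty$. This proves (c).

(d) By definition, $6F(x)-c/2$ is the infimum of
\[
M(r)-x\log r=-(1-x)\log|\Delta|-6\log y-3x\log E_4.
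\]
By (a) it is attained where $\xi(r)=x$, with $x\log r$ read as $0$ if $x=r=0$. With (c), this gives the first claim. For the second, take $y=3/(\pi(1-x))$. Then $240t\leq240e^{-6-6x}\leq e^{-6x}/1.68$. Since $1.68e^u\geq1+3.3u$, we get
\[
-3x\log E_4\leq\frac{3x}{1.68e^{6x}-1}<0.152
\]
So $6F(x)\leq c/2+6+6\log(\pi/3)+0.152+6\log(1-x)<6\log(1-x)+6.18$.
\end{proof}

Put $L_N=6\log N-12\lambda_N+c$. By the definition of $F$ and Lemma \ref{lem:M}(a), for all $r,r'>0$,
\begin{equation}\label{eq:legendre}
\psi\big[L_N+M(r)+M(r')\big]-k\log r-l\log r'\geq B_N(k,l),
\end{equation}
with equality if $\xi(r)=x$ and $\xi(r')=x'$. In the case of equality we allow $k=r=0$, with $k\log r=0$, and likewise for $l$.

We now introduce the Green function
\[
g(X,Y)=\log|X-Y|-U(X)-U(Y)-c.
\]
The following lemma is a form of Rohrlich's formula \cite{Roh}. We prove it in order to fix the constant.

\begin{lemma}\label{lem:green}
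For every $X\in\BC$ we have $\int g(X,Y)\,d\mu(Y)=0$.
\end{lemma}

\begin{proof}
We have $\log|j(\tau)|-U=6\log\Im\tau+o(1)$ at the cusp, so
\[
m(X)=\int\big(\log|X-Y|-U(Y)\big)\,d\mu(Y)-U(X)
\]
is well defined. It is harmonic, as $\nabla^2U=2\pi\mu$, and it is at most $\log(1+|X|)+O(1)$. Hence it is constant. For $T>1$ and $\tau\in\CF$, Jensen's formula in the variable $q$ gives
\[
\int_0^1\log|j(u+iT)-j(\tau)|\,du=2\pi\max(T,\Im\tau).
\]
The mean of $U$ on the same horocycle is $2\pi T-6\log T$. The set $\CF_T=\{\tau\in\CF:\Im\tau\leq T\}$ has measure $1-3/(\pi T)$. Averaging $m$ over the horocycle and letting $T\to\infty$, we obtain
\[
m=-6+6\log T-\int_{\CF_T}U\,d\mu+o(1).
\]
Let $E(\tau,s)$ be the real analytic Eisenstein series, with constant term $y^s+\varphi(s)y^{1-s}$. Kronecker's limit formula and Green's formula give, respectively,
\[
\frac\pi3E(\tau,s)=\frac1{s-1}+1+\frac{c+U}6+O(s-1),\qquad\frac\pi3\int_{\CF_T}E(\tau,s)\,d\mu=\frac{T^{s-1}}{s-1}-\frac{\varphi(s)}{sT^s}.
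\]
Comparing constant terms at $s=1$ yields $\int_{\CF_T}U\,d\mu=6\log T-6-c+o(1)$. So $m=c$.
\end{proof}

Let $C_N$ be the set of the $\psi$ integer matrices $\gamma=\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)$ with $ad=N$, $0\leq b<d$ and $\gcd(a,b,d)=1$. Then $\Phi_N(X,j(\tau))=\prod_{\gamma\in C_N}(X-j(\gamma\tau))$. By \cite[Lemmes 2.2 and 2.3]{Aut},
\[
\prod_{\gamma\in C_N}|\Delta(\gamma\tau)|=|\Delta(\tau)|^\psi,\qquad\sum_{\gamma\in C_N}\log\frac da=\psi(\log N-2\lambda_N).
\]
So the sum of the $U(j(\gamma\tau))$ is $\psi[U(j(\tau))+6\log N-12\lambda_N]$. For $Y=j(\tau)$ we obtain
\begin{equation}\label{eq:exact}
\log|\Phi_N(X,Y)|=\psi\big[L_N+U(X)+U(Y)\big]+\sum_{\gamma\in C_N}g\big(X,j(\gamma\tau)\big).
\end{equation}

We recall some spectral theory, see \cite{Iwa}. Let $L^2_0$ be the space of functions of mean zero in $L^2(\mu)$. On it, the positive hyperbolic Laplacian $\CD$ is self-adjoint and invertible. It commutes with the self-adjoint Hecke operator $T_Nu(\tau)=\sum_{\gamma\in C_N}u(\gamma\tau)$, whose norm is at most $\psi$. Both operators preserve the decomposition of $L^2_0$ into its cuspidal part and its Eisenstein part.

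The operators $T_N$ are multiplicative in $N$. If $T_p$ acts by $\sqrt p(\beta+\beta^{-1})$, then $T_{p^n}$ acts by
\[
p^{n/2}\Big(\beta^n+\beta^{-n}+(1-1/p)\sum_{0<m<n}\beta^{n-2m}\Big).
\]
Here $|\beta|=1$ for Eisenstein series and $p^{-\theta}\leq|\beta|\leq p^\theta$ for cusp forms. Therefore
\begin{equation}\label{eq:norms}
\|T_N\|_{\mathrm{Eis}}\leq d(N)N^{1/2},\qquad\|T_N\|_{\mathrm{cusp}}\leq d(N)N^{1/2+\theta},\qquad\|T_N\|_{L^2_0}\leq\rho_N\psi.
\end{equation}

Call a probability measure $\sigma$ on $\BC$ \emph{admissible} if it has compact support and bounded Lebesgue density. Its density $\varphi_\sigma$ with respect to $\mu$ is then bounded. We put
\[
v_\sigma=\sqrt6\,\CD^{-1/2}(\varphi_\sigma-1),\qquad U(\sigma)=\int U\,d\sigma,\qquad I(\sigma)=\iint\log|X-Y|\,d\sigma\,d\sigma,
\]
and we use the last notation for signed measures too.

\begin{prop}\label{prop:mean}
If $\sigma$ and $\sigma'$ are admissible, then
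\[
\iint\log|\Phi_N|\,d\sigma\,d\sigma'=\psi\big[L_N+U(\sigma)+U(\sigma')\big]-\langle T_Nv_\sigma,v_{\sigma'}\rangle.
\]
Moreover $\|v_\sigma\|^2=c+2U(\sigma)-I(\sigma)$ and $\|v_\sigma-v_{\sigma'}\|^2=-I(\sigma-\sigma')$.
\end{prop}

\begin{proof}
Let $u(Y)=-\int g(X,Y)\,d\sigma(X)$. This function is continuous and is $O(\log\Im\tau)$ at the cusp. By Lemma \ref{lem:green} it lies in $L^2_0$. We have $\nabla^2u=2\pi(\mu-\sigma)$, that is, $\CD u=6(\varphi_\sigma-1)$. Since $\CD$ is essentially self-adjoint, $u=6\CD^{-1}(\varphi_\sigma-1)$.

The integral of the last term of (\ref{eq:exact}) is therefore $-\langle T_Nu,\varphi_{\sigma'}-1\rangle=-\langle T_Nv_\sigma,v_{\sigma'}\rangle$. In the same way $\langle v_\sigma,v_{\sigma'}\rangle=-\iint g\,d\sigma\,d\sigma'$, which gives the two formulas for the norms.
\end{proof}

\section{Proof of Theorem \ref{Main1}}

The bound for $F$ is Lemma \ref{lem:M}(d). The other two inequalities are special cases of the following estimate, in which the radii are free.

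\begin{prop}\label{prop:explicit}
Let $0\leq r<R$ and $0\leq r'<R'$. Put $K=c+2M(R)-\log(R-r)$ and $K'=c+2M(R')-\log(R'-r')$. Then $K,K'\geq0$, and for all $k,l$,
\[
\log\big(|a_{k,l}|r^kr'^{\,l}\big)\leq\psi\big[L_N+M(R)+M(R')+\rho_N\sqrt{KK'}\big].
\]
\end{prop}

\begin{proof}
Let $|X|=r$ and $|Y|=r'$, and let $0<\eta<1$. Let $\sigma$ be the uniform measure on the annulus with centre $X$ and radii $\eta(R-r)$ and $R-r$. Define $\sigma'$ similarly from $Y$. Since $\log|\Phi_N|$ is subharmonic in each variable,
\[
\log|\Phi_N(X,Y)|\leq\iint\log|\Phi_N|\,d\sigma\,d\sigma'.
\]
The support of $\sigma$ lies in the disc of radius $R$ about $0$, so $U(\sigma)\leq M(R)$ by Lemmas \ref{lem:angle} and \ref{lem:M}(a). The logarithmic potential of a circle is everywhere at least the logarithm of its radius, so $I(\sigma)\geq\log(\eta(R-r))$. Hence $\|v_\sigma\|^2\leq K-\log\eta$, and similarly for $\sigma'$. We apply Proposition \ref{prop:mean} and (\ref{eq:norms}), let $\eta\to1$, and conclude by Cauchy's inequality.
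\end{proof}

To prove (\ref{eq:main1}), write $\rho=\rho_N$. Choose $r$ with $\xi(r)=x$ and let $y$ be its parameter. Let $R$ correspond to $y+\rho/4$. Choose $r'$ and $R'$ in the same way from $x'$. By Lemma \ref{lem:M}(b),
\[
M(R)\leq M(r)+\frac{\pi\rho}2,\qquad M(r)\leq2\pi y+0.87,\qquad R-r\geq(R^{1/3}-r^{1/3})^3\geq(7\rho)^3.
\]
As $c+1.74+\pi-3\log7<0$, it follows that
\[
K\leq4\pi y+3\log(1/\rho)\leq\frac{13.5+3\log(1/\rho)}{1-x},
\]
and likewise for $K'$. Proposition \ref{prop:explicit} and the case of equality in (\ref{eq:legendre}) give
\[
\log|a_{k,l}|\leq B_N(k,l)+\psi\rho\left[\pi+\frac{13.5+3\log(1/\rho)}{\sqrt{(1-x)(1-x')}}\right],
\]
which implies (\ref{eq:main1}).

To prove (\ref{eq:height}), take $r=r'=1$ and let $R=R'$ correspond to $y=4/3$. Then $t=e^{-8\pi/3}<2.3\cdot10^{-4}$, so
\[
R=\frac{E_4^3}{|\Delta|}\geq\frac{(1-240t)^3}{t(1+t)^{24}}>3640,\qquad M(R)\leq\frac{8\pi}3-6\log\frac43<6.652.
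\]
Using only $\rho_N\leq1$, we get
\[
\frac{h(\Phi_N)}\psi-6\log N+12\lambda_N\leq2c+4M(R)-\log(R-1)<-1.103+26.608-8.199<6\cdot2.89.
\]
This completes the proof of Theorem \ref{Main1}. \qed

\section{Proof of Theorem \ref{Main2}}

We first estimate $\Phi_N$ from both sides. In the next two statements $N\geq2$, the implied constants depend only on a given $\eps>0$, and
\[
\CE(r,r')=N^{1/2+\theta+\eps}+N^{1/2+\eps}\sqrt{w(r)w(r')}.
\]

\begin{prop}\label{prop:two}
\begin{enumerate}[(a)]
\item If $|X|=r$ and $|Y|=r'$, then
\[
\log|\Phi_N(X,Y)|\leq\psi\big[L_N+U(X)+U(Y)\big]+O(\CE(r,r')).
\]
\item If $r,r'\geq N^{-3}$, then
\[
\max_{|X|=r,\,|Y|=r'}\log|\Phi_N(X,Y)|\geq\psi\big[L_N+M(r)+M(r')\big]-O(\CE(r,r')).
\]
\end{enumerate}
\end{prop}

\begin{proof}
For $|X|=r$, let $\sigma_X$ be the uniform measure on the disc with centre $X$ and radius $N^{-3}(1+r)$. By (\ref{eq:holder}), $U(\sigma_X)=U(X)+O(1/N)$. By Proposition \ref{prop:mean}, $\|v_{\sigma_X}\|^2\ll w(r)\log N$.

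The cuspidal part of $v_{\sigma_X}$ is smaller. Put $T=2+\log(1+r)/(2\pi)$, and let $\nu$ be the image under $j$ of Lebesgue measure on the square $0\leq\Re z\leq1$, $T\leq\Im z\leq T+1$. Every cusp form has integral zero against $\nu$, so $v_\nu$ has no cuspidal part. Hence
\[
\|v_{\sigma_X}^{\mathrm{cusp}}\|^2\leq\|v_{\sigma_X}-v_\nu\|^2=-I(\sigma_X-\nu).
\]
The measure $\sigma_X-\nu$ has mass zero, so $I(\sigma_X-\nu)$ is unchanged if we rescale the plane by $1/(1+r)$. On the square we have $|j|\asymp|j'|\asymp1+r$. So the rescaled measure is supported in a fixed disc, and has total variation at most $2$ and density $O(N^6)$. Its potential on that disc is $O(\log N)$, whence $\|v_{\sigma_X}^{\mathrm{cusp}}\|^2\ll\log N$.

Proposition \ref{prop:mean}, the first two bounds in (\ref{eq:norms}) and $d(N)\log N\ll N^\eps$ now give
\begin{equation}\label{eq:discmean}
\iint\log|\Phi_N|\,d\sigma_X\,d\sigma_Y=\psi\big[L_N+U(X)+U(Y)\big]+O(\CE(r,r')).
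\end{equation}
Part (a) follows by subharmonicity. For (b), define $r_1\geq0$ by $r_1+N^{-3}(1+r_1)=r$, define $r_1'$ similarly, and apply (\ref{eq:discmean}) at $(-r_1,-r_1')$. The measures are supported in $|X|\leq r$ and $|Y|\leq r'$, and $M(r_1)=M(r)+O(1/N)$ by (\ref{eq:holder}). We conclude by the maximum principle.
\end{proof}

By Cauchy's inequality and Lemma \ref{lem:angle}, part (a) gives, for all $k,l$ and all $r,r'\geq0$,
\begin{equation}\label{eq:cauchy}
\log\big(|a_{k,l}|r^kr'^{\,l}\big)\leq\psi\big[L_N+M(r)+M(r')\big]+O(\CE(r,r')).
\end{equation}
Part (b) produces one large coefficient, which we now locate.

\begin{lemma}\label{lem:one}
Let $r,r'\geq N^{-3}$ and suppose that $\CE=\CE(r,r')\leq\psi/4$. If $(k_*,l_*)$ maximizes $|a_{k,l}|r^kr'^{\,l}$, then
\[
\log\big(|a_{k_*,l_*}|r^{k_*}r'^{\,l_*}\big)\geq\psi\big[L_N+M(r)+M(r')\big]-O(\CE),
\]
\[
|k_*-\psi\xi(r)|\ll\frac{\sqrt{\psi\CE}}{w(r)},\qquad|l_*-\psi\xi(r')|\ll\frac{\sqrt{\psi\CE}}{w(r')}.
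\]
\end{lemma}

\begin{proof}
The first inequality follows from Proposition \ref{prop:two}(b), since $\Phi_N$ has at most $(\psi+1)^2$ terms. Let $s=\pm w(r)\sqrt{\CE/\psi}$. As $|s|\leq w(r)/2$, the function $w$ is comparable to $w(r)$ between $r$ and $re^s$. Apply (\ref{eq:cauchy}) to $(k_*,l_*)$ with the radii $re^s$ and $r'$, and subtract the first inequality. By Lemma \ref{lem:M}(c),
\[
k_*s\leq\psi\big[M(re^s)-M(r)\big]+O(\CE)=\psi\xi(r)s+O(\CE).
\]
The two signs of $s$ give the bound for $k_*$. The same argument applies to $l_*$.
\end{proof}

To pass from one coefficient to almost all, we use a simple inequality of Remez type.

\begin{lemma}\label{lem:remez}
Let $b$ be a smooth real function on an interval $J$ of length $\Lambda\geq1$, and let $m\geq1$ be an integer. Suppose that some $u_*\in J$ satisfies
\[
|b(u_*)|>\frac{2\Lambda^m}{m!}\sup_J|b^{(m)}|.
\]
Then $b$ has fewer than $m$ zeros in $J$, and fewer than $m$ integers $u\in J$ satisfy $|b(u)|<\frac12(2\Lambda)^{-m}|b(u_*)|$.
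\end{lemma}

\begin{proof}
Let $u_1,\ldots,u_m$ be distinct points of $J$. By hypothesis, the remainder in Lagrange's interpolation formula at $u_*$ is less than $|b(u_*)|/2$ in absolute value. So
\[
\frac{|b(u_*)|}2<\sum_{n=1}^m|b(u_n)|\prod_{n'\neq n}\frac{|u_*-u_{n'}|}{|u_n-u_{n'}|}.
\]
The $b(u_n)$ therefore cannot all vanish. If the $u_n$ are integers, the right-hand side is at most $m\Lambda^{m-1}\max|b(u_n)|\leq(2\Lambda)^m\max|b(u_n)|$.
\end{proof}

We can now prove Theorem \ref{Main2}. Throughout, $N$ is large in terms of $\eps$. Put
\[
\eta=\eps/10,\qquad C=7/\eta,\qquad W=N^{1/2+\theta+\eta},\qquad\Lambda=2\sqrt{\psi W}.
\]
We use Proposition \ref{prop:two}, inequality (\ref{eq:cauchy}) and Lemma \ref{lem:one} with $\eta/2$ in place of $\eps$.

Let $r,r'$ be such that $\xi(r)$ and $\xi(r')$ lie in $[C/\log N,1-C/\log N]$. Since $\xi(r)\ll r^{1/3}$, we have $r\geq N^{-\eta}$. By Lemma \ref{lem:M}(b), $r\leq1/|\Delta|\leq e^{2\pi y}\leq N^\eta$. The same bounds hold for $r'$, so $\CE(r,r')=o(W)$. In particular, (\ref{eq:cauchy}) and (\ref{eq:legendre}) give $\log|a_{k,l}|\leq B_N(k,l)+W$ for every pair $(k,l)$ in the range of the theorem.

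For the lower bound, fix such $r$ and $r'$. Let $J$ and $J'$ be the closed intervals of length $\Lambda$ centred at $\psi\xi(r)$ and $\psi\xi(r')$. For real $u,v$, define
\[
b(u,v)=\frac{e^{-\psi[L_N+M(r)+M(r')]}}{4\pi^2}\int_{-\pi}^\pi\int_{-\pi}^\pi\Phi_N(-re^{i\alpha},-r'e^{i\beta})\,e^{-iu\alpha-iv\beta}\,d\alpha\,d\beta.
\]
This function is smooth, and it is real because $\Phi_N$ has real coefficients. At integer points,
\begin{equation}\label{eq:bkl}
b(k,l)=(-1)^{k+l}a_{k,l}\,r^kr'^{\,l}\,e^{-\psi[L_N+M(r)+M(r')]}.
\end{equation}
By Lemma \ref{lem:one}, there is an integer point $(k_*,l_*)\in J\times J'$ with $|b(k_*,l_*)|\geq e^{-W}$.

Put $A=\psi N^{-2\eta}$. By Proposition \ref{prop:two}(a) and Lemma \ref{lem:angle}, for $|\alpha|,|\beta|\leq\pi$,
\[
e^{-\psi[L_N+M(r)+M(r')]}\,|\Phi_N(-re^{i\alpha},-r'e^{i\beta})|\leq e^{W-A(\alpha^2+\beta^2)}.
\]
Since $|\alpha|^me^{-A\alpha^2}\leq(m/A)^{m/2}$ and $m!\geq(m/e)^m$, every integer $m\geq WN^{3\eta}$ satisfies
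\begin{equation}\label{eq:deriv}
\frac{\Lambda^m}{m!}\sup|\partial_u^mb|\leq e^W\Big(\frac{e^2\Lambda^2}{Am}\Big)^{m/2}\leq e^W\big(4e^2N^{-\eta}\big)^{m/2}\leq e^{W-m}.
\end{equation}
The same bound holds for $\partial_v^mb$.

Let $m_1=\lceil WN^{3\eta}\rceil$. By (\ref{eq:deriv}), Lemma \ref{lem:remez} applies to $b(\cdot,l_*)$ on $J$ with $m=m_1$ and $u_*=k_*$. So all but $m_1$ integers $k\in J$ satisfy
\[
|b(k,l_*)|\geq\tfrac12(2\Lambda)^{-m_1}e^{-W}\geq\exp(-WN^{4\eta}).
\]
Fix such a $k$, and let $m_2=\lceil WN^{5\eta}\rceil$. By (\ref{eq:deriv}) again, Lemma \ref{lem:remez} applies to $b(k,\cdot)$ on $J'$ with $m=m_2$ and $u_*=l_*$. So all but $O(m_2)$ integers $l\in J'$ satisfy
\[
|b(k,l)|\geq\tfrac12(2\Lambda)^{-m_2}\exp(-WN^{4\eta})\geq\exp(-WN^{6\eta})
\]
and are such that $b(k,\cdot)$ has no zero in $[l,l+1]$. For these pairs, (\ref{eq:bkl}) and (\ref{eq:legendre}) give
\[
\log|a_{k,l}|\geq B_N(k,l)-WN^{6\eta},\qquad a_{k,l}\,a_{k,l+1}<0.
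\]
As $WN^{6\eta}\leq N^{1/2+\theta+\eps}$, they satisfy (\ref{eq:main2}).

Thus $J\times J'$ contains $O(m_2\Lambda)$ exceptions. The range of the theorem is covered by $O(\psi^2/\Lambda^2)$ such squares. The total number of exceptions is therefore
\[
\ll\frac{m_2\psi^2}\Lambda\ll N^{5\eta}\psi^{3/2}W^{1/2}=o\big(\psi^{7/4+\theta/2+\eps}\big).
\]
Only $O_\eps(\psi^2/\log N)$ pairs lie outside the range. This proves Theorem \ref{Main2}. \qed

\begin{proof}[Proof of Corollary \ref{cor:size}]
The upper bound follows from (\ref{eq:height}). For the lower bound, take $\eps=1/10$ and sum (\ref{eq:main2}) over the $\psi^2(1+O(1/\log N))$ pairs for which it holds. We have $0\leq\log N-2\lambda_N\leq\log N$, and $\sum_{k<\psi}|F(k/\psi)|\ll\psi$ by Lemma \ref{lem:M}(d). So the sum is $6\psi^3(\log N-2\lambda_N)+O(\psi^3)$.
\end{proof}

\section{Proof of Theorem \ref{Main3}}

For (a) and (b), we use (\ref{eq:cauchy}) and Lemma \ref{lem:one} with $\eps/2$ in place of $\eps$. If $\xi(r)=x$ and $\xi(r')=x'$, then $\CE(r,r')\ll N^{-\eps/2}\CE_{k,l}$ by Lemma \ref{lem:M}(c). So (a) follows from (\ref{eq:cauchy}) and the case of equality in (\ref{eq:legendre}).

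In the range of (b), $\CE_{k,l}\leq N^{1/2+\theta+\eps}+N^{1-\eps/2}=o(\psi)$. If $r$ or $r'$ is smaller than $N^{-3}$, replace it by $N^{-3}$. This does not change $w$, and it changes $\psi\xi$ by $O(\psi/N)$, which is negligible. Lemma \ref{lem:one} then gives $(k_*,l_*)$ at the required distance from $(k,l)$. In particular $k_*,l_*<\psi$, and (\ref{eq:legendre}) gives the lower bound.

It remains to prove (c). Let $f$ run over an orthonormal basis of real Hecke--Maass cusp forms, with Laplace eigenvalues $\nu_f$. Fix an even form $f_0$ in this basis. The first term of its Fourier expansion dominates near the cusp, so $f_0(\frac12+iy)\neq0$ for large $y$. We can thus choose a segment $S\subset(-\infty,0)$, compact and of positive length, on which $f_0$ has no zero. Let $\sigma$ be the uniform probability measure on $S$.

For $0<\eta<1$, let $\sigma_\eta$ be the convolution of $\sigma$ with the uniform measure on the disc of radius $\eta$ about $0$, and let $v_\eta=v_{\sigma_\eta}$. The logarithmic potential of $\sigma$ is H\"older continuous with exponent $1/2$, so it differs from that of $\sigma_\eta$ by $O(\eta^{1/2})$. By Proposition \ref{prop:mean}, $v_\eta$ converges in $L^2_0$ to some $v$ as $\eta\to0$, and $\|v-v_\eta\|^2\ll\eta^{1/2}$. Since $\sigma_\eta$ has density $O(1/\eta)$, we also have $\|\CD^{1/2}v_\eta\|^2\ll1/\eta$.

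Put
\[
c_f=\langle v,f\rangle^2=\frac6{\nu_f}\Big(\int f\,d\sigma\Big)^2.
\]
Then $c_{f_0}>0$. Taking $\eta=Q^{-2/3}$ above, we find $\sum_{\nu_f>Q}c_f\ll Q^{-1/3}$ for $Q>1$. Hence
\begin{equation}\label{eq:sumcf}
\sum_fc_f\log(2+\nu_f)<\infty.
\end{equation}
For a prime $p$, the operator $T_p$ acts on the Eisenstein series of parameter $\frac12+it$ by $2\sqrt p\cos(t\log p)$. By the Riemann--Lebesgue lemma, as $p\to\infty$,
\begin{equation}\label{eq:G}
\langle T_pv,v\rangle=\sqrt p\,\big(G(p)+o(1)\big),\qquad G(p)=\sum_fc_f\,\alpha_f(p).
\end{equation}

We claim that $\liminf G(p)<0$. For $1<s\leq2$ and a function $a$ on the primes, write $\BE_s[a]=(s-1)\sum_pa(p)p^{-s}\log p$. We use three standard consequences of Rankin--Selberg theory, see \cite[Chapter 5]{IK}.
\begin{enumerate}[(i)]
\item As $s\to1$, we have $\BE_s[1]\to1$, $\BE_s[\alpha_f]\to0$ and $\BE_s[\alpha_f^2]\to1$, and $\BE_s[\alpha_f\alpha_{f'}]\to0$ if $f\neq f'$.
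\item We have $\BE_s[\alpha_f^2]\ll\log(2+\nu_f)$ uniformly in $s$ and $f$. Indeed, $-L'/L(s,f\times f)$ has non-negative coefficients, and the Hadamard factorization bounds it by $1/(s-1)+O(\log(2+\nu_f))$.
\item The quantity $\BE_s[\alpha_{f_0}^4]$ is bounded. This is the bound in (ii) for the symmetric square lift of $f_0$ \cite{GJ}, whose eigenvalues are $\alpha_{f_0}(p)^2-1$.
\end{enumerate}
By (ii) and (\ref{eq:sumcf}), the series $G$ converges for the norm $\BE_s[a^2]^{1/2}$, uniformly in $s$. So, as $s\to1$, we have $\BE_s[G]\to0$ and $\BE_s[G\alpha_{f_0}]\to c_{f_0}$. By (iii) and the Cauchy--Schwarz inequality, $|\BE_s[G\alpha_{f_0}^2]|$ is at most a constant $C_0$. Therefore, for $A>C_0/(2c_{f_0})$,
\[
\limsup_{s\to1}\BE_s\big[G\cdot(A-\alpha_{f_0})^2\big]\leq-2Ac_{f_0}+C_0<0.
\]
The weight $(A-\alpha_{f_0})^2$ is non-negative and its mean tends to $A^2+1$, so the claim follows.

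By (\ref{eq:G}), there is $\delta>0$ such that $\langle T_Nv,v\rangle\leq-2\delta\sqrt N$ for infinitely many primes $N$. For such $N$, consider the upper semicontinuous function
\[
\log|\Phi_N(X,Y)|-\psi\big[L_N+U(X)+U(Y)\big].
\]
By Proposition \ref{prop:mean}, its mean against $\sigma_\eta\otimes\sigma_\eta$ is $-\langle T_Nv_\eta,v_\eta\rangle$. Letting $\eta\to0$, we find a point $(-r,-r')\in S\times S$ at which it is at least $2\delta\sqrt N$. If $(k,l)$ maximizes $|a_{k,l}|r^kr'^{\,l}$, then
\[
\log\big(|a_{k,l}|r^kr'^{\,l}\big)\geq\psi\big[L_N+M(r)+M(r')\big]+2\delta\sqrt N-2\log(\psi+1).
\]
By Lemma \ref{lem:one}, for large $N$ the numbers $x$ and $x'$ lie in a fixed compact subset of $(0,1)$. By (\ref{eq:legendre}), $\log|a_{k,l}|\geq B_N(k,l)+\delta\sqrt N$. Decreasing $\delta$ if necessary, we obtain (c). \qed

\medskip
We end with two remarks.

\begin{rem}
The height corresponds to the top of the graph of $F$. By Lemma \ref{lem:one} with $r=r'=1$, the largest coefficient of $\Phi_N$ has $x,x'\to\xi(1)$, which is the point where $F$ is maximal. Numerically, $\xi(1)\approx0.0011$ and $12\max F\approx11.85$. This agrees with the values of $(h(\Phi_p)-6p\log p)/p$ tabulated in \cite{BrSu}. The constant $2.89$ in (\ref{eq:height}) cannot be replaced by a number below $2\max F\approx1.976$, and we do not claim that it is optimal.
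\end{rem}

\begin{rem}\label{rem:open}
The estimate $\log|a_{k,l}|=B_N(k,l)+o(\psi)$ cannot hold for every coefficient in the range of Theorem \ref{Main3}(b), since $a_{0,0}=0$ for every prime $N\equiv1\bmod3$. We expect it to hold there with $O(\psi^{2-\delta})$ exceptions for some $\delta>0$, but we have not proved this. When $1-x$ is much smaller than $1/\log N$, the radius $r$ is so large that the gain in Lemma \ref{lem:angle} is below the error term, and our only lower bound is Theorem \ref{Main3}(b). For the same reason we have not determined the $O(1)$ in Corollary \ref{cor:size}, which we expect to be $2\int_0^1F(x)\,dx+o(1)$.
\end{rem}

\end{document}
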